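\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\m}{\mathrm{m}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Zc}{\mathcal{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{subsection}

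\begin{document}

\title[Exact polynomials and modular $K3$ surfaces]{Motivic classes of exact polynomials\\ and the modular $K3$ surfaces of levels $7$ and $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write the Mahler measure of an exact polynomial, in any number of variables, as the Beilinson regulator of a motivic class on its Maillot variety. This removes Goncharov's conjecture from Trieu's results in four variables. For $(x_1+1)\cdots(x_r+1)+t$ the class lives on a smooth projective variety for every $r$. We then evaluate, with no conjecture and with explicit coefficients, the Mahler measures of $(x+1)(y+1)(z+1)+t$ and $(x+1)^2+(y+1)(z+1)t$. Their Maillot varieties are the elliptic modular $K3$ surfaces of levels $7$ and $8$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The logarithmic Mahler measure $\m(P)$ of a nonzero polynomial $P(x_1,\dots,x_n)$ is the mean value of $\log|P|$ on the torus $|x_1|=\dots=|x_n|=1$. Let $P\in\Q[x_1,\dots,x_n]$ be irreducible, with zero locus $V_P\subset\Gm^n$ and leading coefficient $\tilde P$ in $x_n$. Deninger \cite{Den97} showed that, under regularity assumptions,
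\[
\m(P)=\m(\tilde P)+\frac{(-1)^{n-1}}{(2\pi i)^{n-1}}\int_\Gamma\eta_n(x_1,\dots,x_n),\qquad
\Gamma=V_P\cap\{|x_1|=\dots=|x_{n-1}|=1,\ |x_n|\ge1\},
\]
where the form $\eta_n$ represents the regulator of the Milnor symbol. If this form is exact on $V_P^{\reg}$, one calls $P$ \emph{exact}. The integral then moves to $\partial\Gamma$, which lies in the \emph{Maillot variety} $W_P=V_P\cap\iota(V_P)$, where $\iota$ inverts all coordinates. In three variables this leads to values $L'(E,-1)$ of elliptic curves: see Lal\'in \cite{Lal15} and Trieu \cite{Tri26} for conditional results, and Brunault \cite{Bru23} for the evaluation of $\m((x+1)(y+1)+z)$.

Trieu \cite{Tri24} studied the case of four variables. Assuming Goncharov's conjecture on polylogarithmic complexes, she expressed $\m(P)$ as the regulator of a class in $H^3_\Mc(X,\Q(4))$, where $X$ is a smooth compactification of $W_P$. Assuming Beilinson's conjecture as well, she deduced her main theorem:
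\begin{equation}\label{trieu}
\m((x+1)(y+1)(z+1)+t)=a\,L'(f_7,-1)+b\,\zeta'(-2)\quad\text{for some }a,b\in\Q,
\end{equation}
where $f_7=\eta(\tau)^3\eta(7\tau)^3$. The values $a=-6$ and $b=-48/7$ had been found numerically by Brunault \cite{Bru23}.

In this article we first remove Goncharov's conjecture and the restriction to four variables. Let $n\ge3$ and $W_P\neq V_P$. As in \cite{Tri24}, we suppose that exactness is witnessed by a decomposition
\begin{equation}\label{decomp}
x_1\wedge\dots\wedge x_n=\sum_jc_j\,f_j\wedge(1-f_j)\wedge g_{j,1}\wedge\dots\wedge g_{j,n-2}\quad\text{in }{\textstyle\bigwedge^n}\,\Q(V_P)^\times_\Q .
\end{equation}
Let $U\subset V_P^\reg$ be the open set where all $f_j$, $1-f_j$, $g_{j,k}$ are units. Put $Y=W_P^\reg\cap U\cap\iota(U)$ and
\[
\xi=\sum_jc_j\{f_j\}_2\otimes g_{j,1}\wedge\dots\wedge g_{j,n-2},\qquad\lambda=\tfrac12\bigl(\xi+(-1)^{n-1}\iota^*\xi\bigr)\big|_Y .
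\]
Then $\lambda$ is a cocycle of degree $n-1$ in Goncharov's complex $\Gamma(\Q(Y),n)$. We suppose that $\Gamma\subset U(\C)$ and $\partial\Gamma\subset Y(\C)$, so that Stokes' theorem applies.

\begin{thm}\label{general}
There is a class $\Lambda\in H^{n-1}_\Mc(Y,\Q(n))$ such that
\begin{equation}\label{regformula}
\m(P)=\m(\tilde P)+\frac{(-1)^{n-1}}{(2\pi i)^{n-1}}\bigl\langle[\partial\Gamma],\reg(\Lambda)\bigr\rangle .
\end{equation}
Let $X$ be a smooth compactification of $Y$, and suppose that the residue of $\lambda$ at each point $p\in X$ of codimension one vanishes in $H^{n-2}(\Gamma(\Q(p),n-1))$. Then $\Lambda$ extends to the complement of a closed subset of codimension at least two in $X$. If $n\le4$, it extends to $X$.
\end{thm}

Hence the general formula of \cite[Corollary 2.16]{Tri24} for singular $K3$ surfaces depends on Beilinson's conjecture alone. Our second result extends the regulator formula behind \eqref{trieu} to all dimensions. In four variables it also removes Beilinson's conjecture, for Trieu's polynomial and for a second one. Let $f_8=\eta(\tau)^2\eta(2\tau)\eta(4\tau)\eta(8\tau)^2$ be the newform of weight $3$ and level $8$.

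\begin{thm}\label{main}
\textup{(a)} Let $r\ge2$ and $P=(x_1+1)\cdots(x_r+1)+t$. There are a smooth projective compactification $X_r$ of $W_P$ over $\Q$ and a nonzero class $\Lambda\in H^r_\Mc(X_r,\Q(r+1))$ for which \eqref{regformula} holds.

\textup{(b)} We have
\begin{align}
\m\bigl((x+1)(y+1)(z+1)+t\bigr)&=-6L'(f_7,-1)-\tfrac{48}7\zeta'(-2),\label{id7}\\
\m\bigl((x+1)^2+(y+1)(z+1)t\bigr)&=-8L'(f_8,-1).\label{id8}
\end{align}
\end{thm}

The elliptic modular surface of $\Gamma_1(N)$ is a $K3$ surface exactly for $N=7$ and $N=8$. These two surfaces are birational to the Maillot varieties in \eqref{id7} and \eqref{id8} (see \cite{Tri24}, \cite{BL13} and Section \ref{sec8}). We have not found \eqref{id8} in the literature, even as a conjecture. It is not covered by the conditional results of \cite{Tri24}, because $\partial\Gamma$ passes through a node of $W_P$.

For a field of characteristic zero, Bolbachan \cite{Bol24} proved Goncharov's conjecture in degree $n-1$. Theorem \ref{general} needs in addition a class on $Y$ itself, together with its residues and its regulator. We obtain these from relative cohomology, an idea which comes from Bloch and de Jeu \cite{dJ00}. The values $L'(f_8,0)$ and $L'(f_7,0)$ occur as three-variable Mahler measures in work of Bertin \cite{Ber08} and Zheng \cite{Zhe26}. Zhou \cite{Zho26} reports that Brunault and Wang have recently proved the conjectures of Rodriguez Villegas on $1+x_1+\dots+x_4$ and $1+x_1+\dots+x_5$. We have not seen their proofs, and we claim no priority for \eqref{id7} taken alone. Beilinson's conjecture for an arbitrary class on a singular $K3$ surface is not proved here.

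There are three sections. Section \ref{sec1} proves Theorem \ref{general}. Section \ref{sec2} studies a double Eisenstein--Kronecker series and evaluates it at certain CM points. Section \ref{sec3} proves Theorem \ref{main}.

\section{Mahler measure and motivic cohomology}\label{sec1}

In this section, we attach a motivic class to each cocycle of degree $n-1$ in Goncharov's complex, and we compute its residues and its regulator. Varieties are smooth over $\Q$. We treat connected components separately, and function fields by passing to the limit. We write $H^i(Y,j)$ for $H^i_\Mc(Y,\Q(j))$.

\subsection{Motivic cohomology relative to a torus}

By Borel's theorem \cite{Bor74}, $H^i(\Q,j)=0$ unless $i=j=0$, or $i=1$ and $j$ is odd and positive. For a lattice $L$, let $T_L$ be the split torus with character group $L$. Then
\[
H^i(T_L,j)=\bigoplus_k{\textstyle\bigwedge^k}L_\Q\otimes H^{i-k}(\Q,j-k).
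\]
Thus $H^{n-1}(T_L,n)=0$, and isogenies of split tori induce isomorphisms on motivic cohomology.

For a morphism $Y\to T_L$, let $H^*(T_L,Y;*)$ be the relative motivic cohomology, which is a module over $H^*(T_L,*)$. If $L\subset\Oc(Y)^\times$ is finitely generated and torsion-free, then $H^n(T_L,Y;n)$ depends only on the subspace $L_\Q$ of $\Oc(Y)^\times_\Q$. Indeed, two such subgroups with the same span are commensurable. Take the direct limit over these subspaces, and let $\Nc_n(Y)$ consist of the classes whose image in $H^n(T_L,n)$ lies in $\bigwedge^nL_\Q$. We get a graded module $\Nc_*(Y)$ over $\bigwedge^*\Oc(Y)^\times_\Q$ and an exact sequence
\begin{equation}\label{exact}
0\to H^{n-1}(Y,n)\to\Nc_n(Y)\xrightarrow{\ \delta\ }{\textstyle\bigwedge^n}\Oc(Y)^\times_\Q\to H^n(Y,n).
\end{equation}
An arbitrary morphism $Y\to T_L$ also gives a map from $H^n(T_L,Y;n)$ to the limit: replace $L$ by a subgroup of finite index whose image in $\Oc(Y)^\times$ is torsion-free. So \eqref{exact} is functorial in $Y$.

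\begin{lm}\label{vanish}
We have $\Nc_1(Y)=0$. If $S$ is open in an affine space over $\Q$, then $\delta$ is injective on $\Nc_2(S)$.
\end{lm}

\begin{proof}
The first claim holds since $H^0(Y,1)=0$ and $H^1(Y,1)=\Oc(Y)^\times_\Q$. For the second, stratify the complement of $S$ by smooth subvarieties $Z$ of codimension $c\ge1$. All groups $H^{2-2c}(Z,2-c)$ vanish. By localization, $H^1(S,2)$ is a quotient of $H^1(\Q,2)=0$.
\end{proof}

Let $S_1=\A^1\setminus\{0,1\}$. By the Steinberg relation and Lemma \ref{vanish}, there is a unique $[x]\in\Nc_2(S_1)$ with $\delta[x]=x\wedge(1-x)$. If $f$ and $1-f$ are units on $Y$, put $[f]=f^*[x]$. Now let $\lambda=\sum_jc_j\{f_j\}_2\otimes g_{j,1}\wedge\dots\wedge g_{j,n-2}$ be any expression in which all $f_j,1-f_j,g_{j,k}$ are units on $Y$, and set
\[
\cl(\lambda)=\sum_jc_j\,[f_j]\cdot(g_{j,1}\wedge\dots\wedge g_{j,n-2})\in\Nc_n(Y).
\]
If $\lambda$ is a cocycle, then $\delta\,\cl(\lambda)=0$, since $\bigwedge^n\Oc(Y)^\times_\Q$ injects into $\bigwedge^n\Q(Y)^\times_\Q$. In that case $\cl(\lambda)\in H^{n-1}(Y,n)$.

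For a field $F$, the space $\mathscr B_2(F)$ is spanned over $\Q$ by symbols $\{f\}_2$, subject to the five-term relations and to $\{0\}_2=\{1\}_2=\{\infty\}_2=0$. In degree $n-1$ the complex $\Gamma(F,n)$ is $\mathscr B_2(F)\otimes\bigwedge^{n-2}F^\times_\Q$. Its coboundaries are spanned by the elements $\{f\}_2\otimes f\wedge g_2\wedge\dots\wedge g_{n-2}$. We put $[0]=[1]=[\infty]=0$.

\begin{lm}\label{field}
For $F$ finitely generated over $\Q$, the map $\cl$ is well defined on $\mathscr B_2(F)\otimes\bigwedge^{n-2}F^\times_\Q$ and kills coboundaries.
\end{lm}

\begin{proof}
The five-term relation is pulled back from an open subset of $\A^2$, where it holds by Lemma \ref{vanish}. The class $[x]\cdot x\in\Nc_3(S_1)$ is killed by $\delta$, so it lies in $H^2(S_1,3)=H^2(\Q,3)\oplus H^1(\Q,2)^2=0$.
\end{proof}

\subsection{Residues}

Let $p$ be a point of codimension one of a variety with function field $F$, and let $\pi$ be a uniformizer at $p$. If $u_1,u_2,\dots$ are units at $p$, Goncharov's residue $\partial_p$ kills $\{f\}_2\otimes u_1\wedge\dots\wedge u_{n-2}$, and
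\[
\partial_p\bigl(\{f\}_2\otimes\pi\wedge u_2\wedge\dots\wedge u_{n-2}\bigr)=\{f(p)\}_2\otimes u_2(p)\wedge\dots\wedge u_{n-2}(p).
\]

\begin{prop}\label{residue}
If $\lambda$ is a cocycle over $F$, the residue of $\cl(\lambda)$ in $H^{n-2}(\Q(p),n-1)$ is $\pm\cl(\partial_p\lambda)$.
\end{prop}

\begin{proof}
Let $S$ be a variety with a function $\pi$ whose zero scheme $S_0$ is a smooth irreducible divisor. To compute $\Nc_n(S\setminus S_0)$ it suffices to use subgroups $L=\pi^\Z\times L'$ with $L'\subset\Oc(S)^\times$. The morphism $S\to\A^1\times T_{L'}$ is transversal to $0\times T_{L'}$, and $\pi$ trivializes both normal bundles. The purity isomorphism is given by deformation to the normal cone \cite[Section 3.2]{MV99}, a zigzag which is functorial for transversal morphisms. It therefore applies to relative cohomology and gives a residue $H^n(T_L,S\setminus S_0;n)\to H^{n-1}(T_{L'},S_0;n-1)$. In the limit we obtain
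\[
\partial:\Nc_n(S\setminus S_0)\to\Nc_{n-1}(S_0).
\]
This map is natural in $(S,\pi)$. Up to signs depending only on degrees, it is linear over $\bigwedge^*\Oc(S)^\times_\Q$, it restricts to the usual residue on $H^{n-1}(S\setminus S_0,n)$, and it corresponds under $\delta$ to the residue on exterior powers.

Let $S$ run through the neighbourhoods of $p$. By linearity it is enough to show that $\partial[f]=0$ and $\partial([f]\cdot\pi)=\pm[f(p)]$, with a sign independent of $f$. The first equality holds because $\Nc_1=0$.

For the second, Lemma \ref{vanish} gives $[f]=-[1-f]=-[1/f]$. So we may assume that $f=\pi^eu$ with $e\ge0$, and that $u$ and $1-f$ are units at $p$. By naturality we may take
\[
S=\{(\pi,u)\in\A^2:u(1-\pi^eu)\neq0\}.
\]
Now $S_0$ is open in $\A^1$, so the equality can be checked after applying $\delta$. The residue of $f\wedge(1-f)\wedge\pi$ is $u\wedge(1-u)$ if $e=0$, and $0$ if $e>0$, as required.
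\end{proof}

\subsection{The regulator and the Mahler measure}

For a variety $S$, the groups $H^i_\Dc(S_\R,\R(n))$ are computed by the complex of Burgos \cite{Bur97}. In degrees $i\le n$ it consists of the $\R(n-1)$-valued $(i-1)$-forms with logarithmic singularities which are fixed by $\omega\mapsto F_\infty^*\bar\omega$, where $F_\infty$ is complex conjugation on $S(\C)$. The regulator is induced by a morphism of motivic spectra (see \cite{HS15}, \cite[Appendix A]{BZ20}), so it extends to relative cohomology.

Deninger's form $\eta_n$ is multilinear and alternating. Goncharov \cite{Gon02} constructed a form $\rho(f,g_1,\dots,g_{n-2})$ in the Burgos complex, built from logarithms and the Bloch--Wigner function, which satisfies
\[
d\rho(f,g_1,\dots,g_{n-2})=\eta_n(f,1-f,g_1,\dots,g_{n-2})
\]
(see \cite[Section 1]{Tri24}). We extend $\rho$ linearly.

\begin{prop}\label{regulator}
If $\lambda$ is a cocycle made of units on $Y$, then $\reg(\cl(\lambda))=\pm[\rho(\lambda)]$ in $H^{n-2}(Y(\C),\R(n-1))$.
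\end{prop}

\begin{proof}
Let $S$ be a split torus or $S_1\times\Gm^{n-2}$. The space $H^{n-2}(S(\C),\R)$ is spanned by products of $n-2$ forms $d\arg u$, with $u$ defined over $\Q$. So $F_\infty$ acts on it by $(-1)^{n-2}$, whereas conjugation acts on $\R(n-1)$ by $(-1)^{n-1}$. Hence
\begin{equation}\label{parity}
H^{n-1}_\Dc(S_\R,\R(n))=0.
\end{equation}

A relative Deligne class of degree $n$ for $Y\to T_L$ is represented by a pair: a cocycle on $T_L$, and a primitive of its pullback to $Y$. Consider the morphism $(x,1-x,y_1,\dots,y_{n-2}):S_1\times\Gm^{n-2}\to\Gm^n$. By \eqref{parity}, a relative class is then determined by its image on the torus. So the regulator of $[x]\cdot(y_1\wedge\dots\wedge y_{n-2})$ is represented by the pair $(\eta_n,\rho)$.

The form $\eta_n$ is compatible with homomorphisms of tori. Pulling back and summing, we find that $\reg(\cl(\lambda))$ is represented by
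\[
\bigl(\eta_n(\delta\,\cl(\lambda)),\rho(\lambda)\bigr)=(0,\rho(\lambda)).
\]
This pair is the image of $\pm[\rho(\lambda)]$. By \eqref{parity} for $T_L$, the group $H^{n-1}_\Dc(Y_\R,\R(n))$ injects into the relative group, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
On $U$ we have $\eta_n(x_1,\dots,x_n)=d\rho(\xi)$, and $\iota$ multiplies the cycle $\partial\Gamma$ by $(-1)^{n-1}$. So $\int_\Gamma\eta_n=\int_{\partial\Gamma}\rho(\lambda)$, as in \cite[Theorem 1.12]{Tri24}. By Proposition \ref{regulator}, the class $\Lambda=\pm\cl(\lambda)$ satisfies \eqref{regformula}.

If all $\partial_p\lambda$ are coboundaries, then all residues of $\Lambda$ vanish by Proposition \ref{residue} and Lemma \ref{field}. By localization, $\Lambda$ extends outside a closed set of codimension at least two. This set is empty for $n=3$ and finite for $n=4$. In the latter case the obstruction at a closed point $q$ lies in $H^0(\Q(q),2)$, which vanishes because $\Q(q)$ is a number field.
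\end{proof}

\section{Double Eisenstein--Kronecker series and special $L$-values}\label{sec2}

In this section, we prepare the proof of Theorem \ref{main}(b). Double series of the kind we use go back to Deninger \cite{Den95} and Goncharov \cite{Gon96}. The use of ideal tetrahedra over an imaginary quadratic ring, which underlies Section \ref{secCM}, is suggested by \cite{Gon08}. No result of these papers is needed.

\subsection{The kernel}

For $\gamma\in\C^\times$ put
\[
K_\gamma(a,b)=\frac{\Im(a\,\overline{\gamma b})}{|a\,b\,(a+\gamma b)|^2}=\Im\biggl(\frac1{ab}\cdot\overline{\frac{\gamma}{a(a+\gamma b)}}\biggr),\qquad K=K_1 .
\]
This function is homogeneous of degree $-4$. Near any one of its three singular lines $l=0$, it has the form $\Im(\varphi/l)$ with $\varphi$ smooth. Hence its second derivatives are $O(\min^{-3}\max^{-3})$, where the minimum and maximum are taken over $|a|,|b|,|a+\gamma b|$. They are therefore absolutely summable over $\Omega^2$, for any lattice $\Omega$ commensurable with $\gamma\Omega$. In all lattice sums we omit the singular terms. We write $\partial_a,\bar\partial_a$ for the Wirtinger derivatives.

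Let $\tau=u+iv$ lie in the upper half-plane. We identify $(m,n)\in\R^2$ with $a=m\tau+n$, so that $\Z^2$ becomes $\Omega_\tau=\Z\tau+\Z$. Derivatives in $\tau$ are taken with $(m,n)$ fixed, and a prime denotes $\partial/\partial n$. Put
\[
h_a=\frac v{|a|^2},\qquad w(F,G)=F\,\partial_vG-G\,\partial_vF,
\]
and note that $\partial_\tau h_a=1/(2ia^2)$.

\begin{lm}
Let $a+b+c=0$. Summing over the cyclic permutations of $(a,b,c)$, we have
\begin{equation}\label{pointwise}
2i\,\partial_\tau\bigl(v^2K(a,b)\bigr)=\sum_{\rm cyc}(h_a\partial_\tau h_b-h_b\partial_\tau h_a),\qquad
-2\,\partial_u\bigl(v^2K(a,b)\bigr)=\sum_{\rm cyc}w(h_a,h_b).
\end{equation}
\end{lm}

\begin{proof}
We have $v^2K=Dh_ah_bh_c$, where $D=\Im(a\bar b)/v$ is cyclically invariant and independent of $\tau$. With $r_a=\bar a/a$ we have $\partial_\tau h_a=h_ar_a/(2iv)$ and $r_b-r_a=2ivD/(ab)$. So the first cyclic sum is
\[
D\sum_{\rm cyc}\frac{h_ah_b}{ab}=vK\sum_{\rm cyc}\frac{c\bar c}{ab}=vK(r_a+r_b+r_c)=2i\,\partial_\tau(v^2K).
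\]
The second identity is the imaginary part of the first.
\end{proof}

\subsection{Differential equations}

For a character $\chi$ of $\Z^2$ of finite order, put
\[
H_\chi=\sum\chi(a)h_a,\qquad H'_\chi=\sum\chi(a)h'_a,\qquad H''_\chi=\sum\chi(a)h''_a .
\]
The last two series converge absolutely. The first is used only for $\chi\ne1$. By partial summation, its sums over rectangles in $\Z^2$ are bounded, and they converge as the rectangle exhausts $\Z^2$. This holds locally uniformly in $\tau$, and also for the series of $\partial_vh_a$.

Let $E_4$ be the normalized Eisenstein series of weight $4$. Summing over $n$ with the partial fraction expansion of the cotangent gives
\begin{equation}\label{single}
\sum_{|m|\le B}\sum_nh_a=2\pi\sum_{1\le m\le B}\frac1m-4\pi\log|\eta(\tau)|+o(1),\qquad
\Ec(\tau):=\sum h''_a=\frac{2\pi^3}{15}\Re I(\tau).
\end{equation}
Here $B\to\infty$, and $I$ is defined by $dI=-\pi iE_4\,d\tau$ and $I=-\pi i\tau+o(1)$ at $i\infty$. To pass to sublattices we use
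\begin{equation}\label{scale}
p\,h^{(j)}(pm,n;\tau)=h^{(j)}(m,n;p\tau),\qquad p\,h^{(j)}(m,pn;\tau)=p^{-j}h^{(j)}(m,n;\tau/p).
\end{equation}

Let $\chi$ have order $2$, and let $\psi\ne\chi$ have finite order. Our double series is
\[
\Sc(\tau;\chi,\psi)=v^2\sum_{a,b\in\Omega_\tau}\chi(a)\psi(b)\,(\partial_a+\bar\partial_a)(\partial_b+\bar\partial_b)K(a,b)+v^2\sum_{a\in\Omega_\tau}(\chi-\psi)(a)\frac{\Im(a^2)}{|a|^8}.
\]
By parity, $\psi$ may be replaced here by $\Re\psi$. Since $K(\bar a,\bar b)=-K(a,b)$, it follows that $\Sc=0$ on $u=0$ whenever $\psi$ depends only on $m$ or only on $n$.

\begin{prop}\label{ode}
We have $-2\,\partial_u\Sc(\tau;\chi,\psi)=w(H_{\chi\psi},H''_\chi-H''_\psi)+w(H'_{\chi\psi},H'_\psi)$.
\end{prop}

\begin{proof}
Differentiate the second identity in \eqref{pointwise} with respect to the coordinates $n$ of $a$ and of $b$. Its right side becomes
\[
w(h'_a,h'_b)+\bigl[w(h_b,h''_c)-w(h'_b,h'_c)\bigr]+\bigl[w(h''_c,h_a)-w(h'_c,h'_a)\bigr].
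\]
Multiply by $\chi(a)\psi(b)=(\chi\psi)(b)\chi(c)=\overline{\chi\psi}(a)\bar\psi(c)$, sum over $a,b$ in a square, and let the square grow. For fixed $c$, each of $a$ and $b$ runs through a rectangle which exhausts $\Z^2$. So the limit exists locally uniformly, by dominated convergence in $c$.

Suppose first that each of the three groups is summed over all nonzero values of its own two variables. Since $H'_\chi=0$, the result is the right side of the proposition. We must then remove the terms with $c=0$, $a=0$ and $b=0$ from the three groups respectively. These terms add up to
\[
0+\sum\psi(b)\,w(h_b,h''_b)-\sum\chi(a)\,w(h_a,h''_a).
\]
Finally, $w(h_a,h'_a)=2mv^2\Im(a^2)/|a|^8$ and $m\,\partial_n=\partial_u$, so that
\[
w(h_a,h''_a)=\partial_nw(h_a,h'_a)=\partial_u\bigl(2v^2\Im(a^2)/|a|^8\bigr).
\]
The removed terms are thus accounted for by the single series in $\Sc$.
\end{proof}

We shall integrate Proposition \ref{ode} as follows. Let $\ell,M,N$ be holomorphic on the upper half-plane and real on $u=0$, with $dN=M\,d\ell$. By the Cauchy--Riemann equations,
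\begin{equation}\label{Dfun}
\Dc:=\Im N-\Re\ell\cdot\Im M\quad\text{satisfies}\quad\partial_u\Dc=w(\Re\ell,\Re M),\qquad\Dc|_{u=0}=0.
\end{equation}

The next lemma is a variant of Zagier's identity $C_{1,1,1}=E_3+\zeta(3)$ for modular graph functions (see \cite{DGV15}).

\begin{lm}\label{cayley}
Let $J=\Im\partial_a\bar\partial_bK$, and let $\chi=\epsilon^m$ with $\epsilon=\pm1$. Then
\[
v^3\sum_{a,b\in\Omega_\tau}\chi(b)J(a,b)=\frac13\sum_{a\in\Omega_\tau}(1+2\chi(a))h_a^3-\frac{\pi^3}6\sum_{m\ge1}\frac{1+2\epsilon^m}{m^3}.
\]
\end{lm}

\begin{proof}
Write $a=m_1\tau+n_1$, $b=m_2\tau+n_2$ and $c=-a-b$. The operator
\[
\partial_{m_1}\partial_{n_2}-\partial_{n_1}\partial_{m_2}=2iv(\partial_a\bar\partial_b-\bar\partial_a\partial_b)
\]
is cyclically invariant and sends $v^2K$ to $-4v^3J$. So $J$ is cyclically invariant, and \eqref{pointwise} gives
\[
\partial_\tau(v^3J)=-\frac{iv^2}4\sum_{\rm cyc}\Bigl(\frac1{a\bar a^2b^3}+\frac1{b\bar b^2a^3}\Bigr).
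\]
Each bracket is absolutely summable and odd in each of its two variables, while the weight $\chi(b)$ is even in each. So the sum of a bracket is minus the sum of its omitted diagonal terms. The derivative $\partial_\tau$ of the left side of the lemma is therefore $-\frac i2v^2\sum(1+2\chi(a))a^{-4}\bar a^{-2}$. This is also the derivative of the right side. Both sides are real, so they differ by a constant.

Take $\tau=iv$ with $v\to\infty$. On each side, the terms in which all lattice variables are real contribute a multiple of $v^3$. The other terms of $\sum h_a^3$ tend to $0$. The terms on the left with $a,b,c\notin\R$ contribute $O(v^{-1})$, because $\sum_{m\ne0}|a|^{-3}=O(v^{-2})$. For the remaining terms we use
\[
J=\frac12\Re\Bigl(\frac1{a^2\bar b^2c\bar c}-\frac1{a\bar b^2c^2\bar c}-\frac1{a^2\bar bc\bar c^2}\Bigr)=O\bigl(|a|^{-2}(|b|^{-4}+|c|^{-4})\bigr).
\]
For $a=n_1$ and fixed $m_2\ne0$, the Riemann sum $v^3\sum_{n_2}J$ tends to
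\[
\frac1{n_1^2|m_2|^3}\Re\int_\R\frac{ds}{(s+i)(s-i)^3}=-\frac\pi{4n_1^2|m_2|^3},
\]
and the convergence is dominated. The cases $b\in\R$ and $c\in\R$ follow by cyclic symmetry. In the three cases the weight $\chi(b)$ is $\epsilon^m$, $1$ and $\epsilon^m$. So these terms tend to the last term of the statement. The multiples of $v^3$ must then cancel, and the constant is $0$.
\end{proof}

\subsection{A reciprocity law at CM points}\label{secCM}

Let $\Oc\subset\C$ be the ring of integers of an imaginary quadratic field, with covolume $v_0$. For $\gamma\ne0$ in this field put
\[
\Phi(\gamma)=\sum_{\Oc^2}\partial_a\partial_bK_\gamma,\qquad\Psi(\gamma)=\sum_{\Oc^2}\partial_a\bar\partial_bK_\gamma,\qquad
\Lc=\sum_{\Oc}\frac{a^2}{|a|^8}\in\R,\qquad\Zc=\sum_\Oc\frac1{|a|^6}.
\]
The identities $K_\gamma(a,-b)=K_{-\gamma}(a,b)$, $K_\gamma(b,a)=-K_{1/\gamma}(a,b)$ and $K_\gamma(\bar a,\bar b)=-K_{\bar\gamma}(a,b)$ give
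\begin{equation}\label{sym1}
\Phi(-\gamma)=\Phi(1/\gamma)=-\Phi(\gamma),\qquad\Psi(-\gamma)=-\Psi(\gamma),\qquad\Psi(1/\gamma)=\Psi(\bar\gamma)=-\overline{\Psi(\gamma)}.
\end{equation}
In particular $\Phi(\pm1)=0$. If $\gamma\in\Oc$, the substitution $(a,b)\mapsto(a+\gamma b,-b)$ preserves $\Oc^2$ and changes the sign of $K_\gamma$. It fixes $\partial_a$ and turns $\partial_b$ into $\gamma\partial_a-\partial_b$. Hence $\sum\partial_a^2K_\gamma=\sum\partial_a\bar\partial_aK_\gamma=0$, and then
\begin{equation}\label{sym2}
\sum_{\Oc^2}\partial_b^2K_\gamma=\gamma\Phi(\gamma),\qquad\sum_{\Oc^2}\partial_b\bar\partial_bK_\gamma=\Re(\gamma\Psi(\gamma))\qquad(\gamma\in\Oc).
\end{equation}

Fix nonzero $\alpha,\beta\in\Oc$ with $\alpha+\beta=1$. Put $c=\alpha a+\beta b$, $e=a-b$, $r=\alpha/\beta$ and $\nu=\bar\beta-\beta^2(1+2\alpha)$. Each function $F_j=\Im(f\bar g)$ in the table below is singular on three of the four lines $abce=0$. The point $z_j$ generates the $\Oc$-points of the fourth line. The last two columns are the values at $z_j$ of
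\[
2i\,\partial_a\partial_bF_j=f_{ab}\bar g-g_{ab}\bar f\qquad\text{and}\qquad2i\,\partial_a\bar\partial_bF_j=f_a\overline{g_b}-g_a\overline{f_b}.
\]
\[
\renewcommand{\arraystretch}{1.8}
\begin{array}{c|c|c|c|c|c}
j&F_j&(f,g)&z_j&d_j&d'_j\\\hline
1&K_{\beta/\alpha}(a,b)&(\frac1{ab},\frac\beta{ac})&(1,1)&\nu&\bar\beta^2-\beta(1+\alpha)\\
2&K_{-1}(a,b)&(\frac1{ab},\frac{-1}{ae})&(\beta,-\alpha)&\frac{\nu}{\alpha\beta|\alpha\beta|^2}&\frac1{\beta^2\bar\beta}\bigl(\frac{1+\beta}{\bar\alpha^2}-\frac1\alpha\bigr)\\
3&-K_\alpha(b,a-b)&(\frac\alpha{bc},\frac1{be})&(0,1)&-3(r^2+\bar r)&-2(r^2+\bar r)\\
4&K_\beta(a,b-a)&(\frac{-1}{ae},\frac\beta{ac})&(1,0)&3(r^{-2}+\bar r^{-1})&-2(\bar r^{-2}+r^{-1})
\end{array}
\]
Set $\Delta=d_1-d_2-d_3-d_4$ and $\Delta'=d'_1-d'_2-d'_3-d'_4$.

\begin{prop}\label{recip}
We have
\begin{gather*}
\Phi(\beta/\alpha)+\beta\Phi(\alpha)-\alpha\Phi(\beta)=\frac{\Delta\Lc}{2i},\\
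\Psi(\beta/\alpha)+\Psi(1)+\overline{\Psi(\alpha)}-\Re(\alpha\Psi(\alpha))-\Psi(\beta)+\Re(\beta\Psi(\beta))=\frac{\Delta'\Zc}{2i}.
\end{gather*}
\end{prop}

\begin{proof}
Away from the four lines we have $F_1=F_2+F_3+F_4$. Indeed, $\alpha e=c-b$ and $\beta e=a-c$, so after multiplication by $|abce|^2$ this reads
\[
\Im\bigl(a\bar b(c-b)(\bar a-\bar c)\bigr)=-|c|^2\Im(a\bar b)-|a|^2\Im(b\bar c)+|b|^2\Im(a\bar c),
\]
which is clear on expanding.

Let $\sigma_j$ be the sum of $\partial_a\partial_bF_j$ over the points of $\Oc^2$ where $F_j$ is regular. In $\sigma_1-\sigma_2-\sigma_3-\sigma_4$ only the points of the lines $\Oc z_j$ survive. By homogeneity they contribute $\Delta\Lc/(2i)$. On the other hand $\sigma_1=\Phi(\beta/\alpha)$ and $\sigma_2=0$, while the chain rule and \eqref{sym2} give $\sigma_3=-(1-\alpha)\Phi(\alpha)$ and $\sigma_4=(1-\beta)\Phi(\beta)$. This proves the first formula.

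For the operator $\partial_a\bar\partial_b$, the lines contribute $\Delta'\Zc/(2i)$, and the four sums are
\[
\Psi(\beta/\alpha),\qquad-\Psi(1),\qquad-\overline{\Psi(\alpha)}+\Re(\alpha\Psi(\alpha)),\qquad\Psi(\beta)-\Re(\beta\Psi(\beta)).\qedhere
\]
\end{proof}

\begin{prop}\label{CM}
Suppose that $|\alpha|^2=2$ and $|\beta|^2=p\in\{2,3\}$. Suppose also that $\Omega_\tau=\delta^{-1}\Oc$ for some $\delta\in\C^\times$, and that $\ker\chi=\alpha\Omega_\tau$ and $\ker\psi=\beta\Omega_\tau$. Then
\[
\Sc(\tau;\chi,\psi)=v_0^2\bigl(\Lc\,\Im(\delta^2C)+|\delta|^2R\bigr),
\]
where
\[
C=\frac{\Delta}{(p-1)\alpha\beta}+1-\frac{\bar\alpha^2}8+\frac{\bar\beta^2p^{-3}-1}{p-1},\qquad
R=\frac2{p-1}\Re\Bigl(\frac{\Psi(\beta/\alpha)}{\alpha\bar\beta}-\frac{\Psi(1/\alpha)}\alpha-\frac{\Psi(\beta)}{\bar\beta}+\Psi(1)\Bigr).
\]
\end{prop}

\begin{proof}
Rescale the lattice by $\delta$. Then $\chi=2\cdot\mathbf 1_{\alpha\Oc}-1$ and $(p-1)\Re\psi=p\cdot\mathbf 1_{\beta\Oc}-1$. The double series in $\Sc$ becomes
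\[
2v_0^2\Re\sum_{\Oc^2}\chi(a)\Re\psi(b)\,\bigl(\delta^2\partial_a\partial_b+|\delta|^2\partial_a\bar\partial_b\bigr)K .
\]
Expand the two characters, and use $|\gamma\gamma'|^2K(\gamma a,\gamma'b)=K_{\gamma'/\gamma}(a,b)$ for $\gamma\in\{1,\alpha\}$ and $\gamma'\in\{1,\beta\}$. The mixed derivative gives $v_0^2|\delta|^2R$. By \eqref{sym1} and Proposition \ref{recip}, the other derivative gives
\[
\frac{2v_0^2}{p-1}\Re\Bigl[\delta^2\Bigl(\frac{\Phi(\beta/\alpha)}{\alpha\beta}-\frac{\Phi(1/\alpha)}\alpha-\frac{\Phi(\beta)}\beta+\Phi(1)\Bigr)\Bigr]=v_0^2\Lc\,\Im\frac{\delta^2\Delta}{(p-1)\alpha\beta}.
\]
Finally, the single series in $\Sc$ equals
\[
v_0^2\Lc\,\Im\Bigl[\bar\delta^2\Bigl(\frac{\alpha^2}8-1-\frac{\beta^2p^{-3}-1}{p-1}\Bigr)\Bigr],
\]
which gives the remaining terms of $C$.
\end{proof}

If $\Oc$ has discriminant $-D$ with $D\in\{7,8\}$, then $f_D=\frac12\sum_{a\in\Oc}a^2e^{2\pi i|a|^2\tau}$. With the functional equations this gives
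\begin{equation}\label{FE}
\Lc=2L(f_D,4),\qquad L'(f_D,-1)=-6\Bigl(\frac{\sqrt D}{2\pi}\Bigr)^5L(f_D,4),\qquad\zeta'(-2)=-\frac{\zeta(3)}{4\pi^2}.
\end{equation}

\section{Applications}\label{sec3}

In this section, we prove Theorem \ref{main}. We write $\E$ for the mean value over a real torus.

\subsection{The polynomials $(x_1+1)\cdots(x_r+1)+t$}

On $V_P$ we have
\[
x_1\wedge\dots\wedge x_r\wedge t=\sum_ix_1\wedge\dots\wedge x_r\wedge(1+x_i).
\]
This is a decomposition \eqref{decomp} with $f_i=-x_i$ and $U=V_P$. Eliminating $t$ identifies $W_P$ with the hypersurface $A=1$, where $A=\prod_i(1+x_i)^2/x_i$. It is smooth, because the only nonzero critical value of $A$ is $4^r$. So Theorem \ref{general} gives $\Lambda\in H^r(W_P,r+1)$ satisfying \eqref{regformula}.

The involutions $\sigma_i:x_i\mapsto1/x_i$ generate a group $G$ acting on $W_P$, and each $\sigma_i$ reverses the orientation of $\partial\Gamma$. We may therefore replace $\Lambda$ by its projection to the \emph{odd part}, on which every $\sigma_i$ acts by $-1$. This projection is nonzero since $\m(P)>0$ and $\tilde P=1$. Theorem \ref{main}(a) now follows from the next result.

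\begin{prop}
There is a $G$-equivariant smooth projective compactification $X_r$ of $W_P$ such that restriction to $W_P$ is an isomorphism on the odd part of motivic cohomology.
\end{prop}

\begin{proof}
Stratify $(\mathbb P^1)^r$ by the divisors $x_i\in\{-1,0,\infty\}$. On a stratum $S$ we have $x_i=-1$ for $i\in I$ and $x_j\in\{0,\infty\}$ for $j\in J$. The functions $s_i=(1+x_i)/(1-x_i)$ and $s_j=x_j^{\pm1}$ are transverse coordinates. Near $S$, the function $A$ is a unit times the monomial
\[
\mu=\prod_{i\in I}s_i^2\prod_{j\in J}s_j^{-1}.
\]
Identify the cone of $S$ with the orthant $\R_{\ge0}^I\times\R_{\le0}^J$ in $\R^r$. Choose a smooth projective refinement of the fan of orthants such that the order of $A$ does not change sign on any cone. It defines a smooth projective $G$-equivariant toroidal modification of $(\mathbb P^1)^r$, on which $A$ is a morphism to $\mathbb P^1$. Let $X_r$ be the fibre $A=1$.

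A boundary stratum of the modification has the form $S\times O$, where the split torus $O$ is a quotient of $\Gm^{I\cup J}$. Suppose that it meets $X_r$. Then the order of $\mu$ vanishes on its cone. So $I$ and $J$ are both nonempty, and $\mu$ is a character of $O$. This character is primitive, since one of its exponents is $-1$. The intersection with $X_r$ is thus transversal and isomorphic to $S\times O'$, where $O'=\ker\mu$ is a split torus. In particular $X_r$ is smooth, and $W_P$ is dense in it.

For $i\in I$, the involution $\sigma_i$ sends $s_i$ to $-s_i$. So it acts on $S\times O'$ as translation by a $2$-torsion point of $O'$. This translation acts trivially on rational motivic cohomology, because it does not change the squaring map of $O'$, which induces an isomorphism. Hence each $G$-orbit of boundary strata of $X_r$ has zero odd part. We conclude by localization.
\end{proof}

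\subsection{The Mahler measure of $P=(x+1)(y+1)(z+1)+t$}

Take $r=3$. On the torus we have $A=|(x+1)(y+1)(z+1)|^2$, and Jensen's formula gives $\m(P)=\frac12\E\log^+A$. Put
\[
\ell=24\log\frac{\eta(\tau)^2}{\eta(\tau/2)\eta(2\tau)}=-\pi i\tau+o(1),\qquad\kappa=e^\ell .
\]
We use the following classical facts on this power of Weber's function and on Jacobi's theta constants (see \cite{BB87}). The function $\kappa$ maps the triangle $\{0<u<1,\ |\tau|>1\}$ conformally onto the lower half-plane, and its circular side onto $(0,64)$. It satisfies $(\kappa-16)^3=j(\tau)\kappa$. Near $i\infty$,
\[
\sum_{n\ge0}\binom{2n}n^3\kappa^{-n}=\vartheta_3^4,\qquad
\vartheta_3^4\,d\ell=-\pi i(\vartheta_4^8-\vartheta_2^8)\,d\tau=-\pi i\,\frac{16E_4(2\tau)-E_4(\tau/2)}{15}\,d\tau .
\]

On the triangle, define
\[
N=\tfrac12\ell^2+\E\,\mathrm{Li}_2(A/\kappa),\qquad M=dN/d\ell=\ell+\E\log(1-A/\kappa).
\]
Since $\E A^n=\binom{2n}n^3$, we have $dM=\vartheta_3^4\,d\ell$. So $M$ and $N$ extend to the upper half-plane, and they are real on $u=0$.

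The point $\tau_7=(3+\sqrt{-7})/4$ lies on the circular side, and $j(\tau_7)=-3375$. The only real root of $(\kappa-16)^3+3375\kappa$ is $1$, so $\ell(\tau_7)=0$. Since $\Im\mathrm{Li}_2(s+i0)=\pi\log^+s$ for $s\ge0$, the function \eqref{Dfun} satisfies $\Dc(\tau_7)=2\pi\,\m(P)$.

Take $\chi=(-1)^m$ and $\psi=(-1)^n$. Then $H'_\psi=0$, and \eqref{single} and \eqref{scale} give
\[
H_{\chi\psi}=-\frac\pi6\Re\ell,\qquad H''_\chi-H''_\psi=\Ec(2\tau)-\tfrac14\Ec(\tau/2)=\frac{\pi^3}4\Re M .
\]
By Proposition \ref{ode} and \eqref{Dfun}, we have $\Sc=\frac{\pi^4}{48}\Dc$. Hence
\begin{equation}\label{m7}
\m(P)=\frac{24}{\pi^5}\,\Sc(\tau_7;\chi,\psi).
\end{equation}

Let $\alpha=(1+\sqrt{-7})/2$, $\beta=\bar\alpha$ and $\Oc=\Z[\alpha]$, so that $v_0=\sqrt7/2$. We have $\alpha(m\tau_7+n)=n\alpha-m\beta$. Thus Proposition \ref{CM} applies with $\delta=\alpha$ and $p=2$. The table gives
\[
(d_j)=\Bigl(3\sqrt{-7},\ \frac{3\sqrt{-7}}8,\ \frac{15\alpha}4,\ -\frac{15\beta}4\Bigr),\qquad
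(d'_j)=\Bigl(2\alpha-5,\ \frac{\alpha-10}{16},\ \frac{5\alpha}2,\ \frac{5\alpha}2\Bigr).
\]
Therefore
\[
\Delta=-\tfrac98\sqrt{-7},\qquad C=-\tfrac7{16}\sqrt{-7},\qquad\Im(\delta^2C)=\tfrac{21}{32}\sqrt7,\qquad\Delta'=-\tfrac1{16}(49\alpha+70).
\]

It remains to compute $R$. Write $\Psi_0=\Psi(\alpha)$. By \eqref{sym1}, $\Psi(1)$ is purely imaginary and $\Psi(\beta)=\Psi(1/\alpha)=-\overline{\Psi_0}$. Proposition \ref{recip} then reads
\[
\Psi(\beta/\alpha)=-\Psi(1)-2\overline{\Psi_0}+2\Re(\alpha\Psi_0)+\Delta'\Zc/(2i).
\]
We substitute this into $R$. Using $\alpha^{-2}=(-3-\sqrt{-7})/8$ and $1-\alpha/4=-\sqrt{-7}\,\alpha/4$, we find
\[
R=2\Re\bigl((1-\tfrac\alpha4)\Psi_0-\alpha^{-2}\Psi(1)\bigr)+\Zc\,\Im(\alpha^{-2}\Delta')
=\frac{\sqrt7}4\Im\bigl(2\alpha\Psi_0-\Psi(1)\bigr)+\frac{21\sqrt7}{16}\Zc .
\]
Since $K_\alpha(a,b)=2K(a,\alpha b)$, we have
\[
\Im(\alpha\Psi_0)=4\sum_{\Oc\times\alpha\Oc}J=2\sum_{\Oc^2}(1+\chi(b))J .
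\]
Moreover $\sum\chi(a)|a|^{-6}=-\frac34\Zc$. The classical value $L(\chi_{-7},3)=32\pi^3/(343\sqrt7)$ gives
\[
\Zc=2\zeta(3)L(\chi_{-7},3)=\frac{64\pi^3\zeta(3)}{343\sqrt7},\qquad\text{that is,}\qquad\frac{\pi^3\zeta(3)}{v_0^3}=\frac{49}8\Zc .
\]
After rescaling the lattice, Lemma \ref{cayley} for $\epsilon=\pm1$ yields
\[
\Im\bigl(2\alpha\Psi_0-\Psi(1)\bigr)=\sum_{\Oc^2}(3+4\chi(b))J=\sum_\Oc\frac{13+8\chi(a)}{3|a|^6}-\frac76\cdot\frac{\pi^3\zeta(3)}{v_0^3}=-\frac{77}{16}\Zc .
\]
Thus $R=\frac{7\sqrt7}{64}\Zc$. By \eqref{m7} and Proposition \ref{CM},
\[
\m(P)=\frac{147\sqrt7}{16\pi^5}(3\Lc+\Zc)=\frac{441\sqrt7}{8\pi^5}L(f_7,4)+\frac{12\,\zeta(3)}{7\pi^2}.
\]
By \eqref{FE}, this is \eqref{id7}.\qed

\subsection{The Mahler measure of $Q=(x+1)^2+(y+1)(z+1)t$}\label{sec8}

In this subsection $X=x+1/x$, $Y=y+1/y$ and $Z=z+1/z$. The substitution $(y,z)\mapsto(yz,y/z)$ preserves the Mahler measure and turns $(y+1)(z+1)$ into $y(Y+Z)$. It also identifies $W_Q$ birationally with the surface $X+Y+Z+2=0$, which is the modular surface of $\Gamma_1(8)$ \cite{BL13}. We deform this surface in the pencil $X+Y+Z+k=0$.

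\begin{lm}\label{density}
Let $p_3$ be the density of $X+Y+Z$ on the torus, and put $k=2\cosh\ell$. Then
\[
\m(Q)=\frac83\int_0^\infty\ell\,k\,p_3(k)\,d\ell .
\]
\end{lm}

\begin{proof}
For $s>0$ put $\phi(s)=\E\log^+(|Y+Z|/s)$, and let $\mu(\ell)=\E\,\phi(k+X)$. In this proof primes denote ordinary derivatives. Since $\E\log(2+X)=0$, Jensen's formula gives $\m(Q)=\mu(0)$.

We have $(s\phi')'=2p_2(s)$, where $p_2$ is the density of $Y+Z$. This density is even and bounded away from $s=0$, so $\phi'$ is locally Lipschitz. For $k>2$, with $\phi$ evaluated at $k+X$, we have in the sense of distributions
\[
\mu''=\E\bigl[(k^2-4)\phi''+k\phi'\bigr],\qquad0=\E\bigl[(4-X^2)\phi''-X\phi'\bigr].
\]
The second identity says that the second derivative in $\arg x$ has mean zero. Adding the two gives
\[
\mu''=2\,\E[(k-X)p_2(k+X)].
\]
Now $\E\,p_2(k+X)=p_3(k)$. By symmetry, the conditional mean of $X$ given $X+Y+Z=-k$ is $-k/3$. Hence $\mu''=\frac83kp_3(k)$. As $\mu=0$ for $k\ge6$, the lemma follows by integrating twice and letting $\ell$ decrease to $0$.
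\end{proof}

Write $\eta_d=\eta(d\tau)$ and $q=e^{2\pi i\tau}$, and put
\[
\ell=6\log\frac{\eta_2\eta_3}{\eta_1\eta_6}=-\pi i\tau+o(1),\qquad k=2\cosh\ell,\qquad g=\E\frac1{k+X+Y+Z}.
\]
We use the parametrization of Beukers \cite{Beu87} and Peters--Stienstra \cite{PS89}; see also \cite[Sections 3.1 and 4.2]{Ber08}. Near $i\infty$ we have $g=\eta_1\eta_2\eta_3\eta_6$. Let $\tau$ descend the imaginary axis to $i/\sqrt6$, and then follow the circle $|\tau|^2=1/6$ to $\tau_8=(2+\sqrt{-2})/6$. Along this path $\ell$ decreases through real values from $\infty$ to $0$. Points just to the right of the axis, or just above the arc, have $\Im\ell<0$.

The functions
\begin{gather*}
kg=\frac{(\eta_2\eta_3)^7}{(\eta_1\eta_6)^5}+\frac{(\eta_1\eta_6)^7}{(\eta_2\eta_3)^5}=1+6q+6q^2+42q^3+6q^4+\cdots,\\
-\frac1{\pi i}\frac{d\ell}{d\tau}=1-12(q+q^2+q^3+q^4)+\cdots
\end{gather*}
lie in $M_2(\Gamma_0(6))$. Their product is $1-6q-78q^2-114q^3-654q^4+\cdots$. The Sturm bound for $M_4(\Gamma_0(6))$ is $4$, so
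\begin{equation}\label{eis6}
kg\,d\ell=\frac{\pi i}{40}\bigl(E_4(\tau)+4E_4(2\tau)-9E_4(3\tau)-36E_4(6\tau)\bigr)d\tau .
\end{equation}
Define $M$ and $N$ by $dM=kg\,d\ell$ and $dN=M\,d\ell$, with $M=\ell+o(1)$ and $N=\frac12\ell^2+o(1)$ at $i\infty$. Along the path, Stieltjes inversion gives $\Im g=\pi p_3(k)$. By Lemma \ref{density}, the function \eqref{Dfun} satisfies
\begin{equation}\label{D8}
\Dc(\tau_8)=\Im N(\tau_8)=\pi\int_0^\infty\ell\,k\,p_3(k)\,d\ell=\frac{3\pi}8\m(Q).
\end{equation}

For $d\mid6$, let $\chi_d=(-1)^m$ if $d$ is odd, and $\chi_d=(-1)^n$ otherwise. Let $\psi_d=e^{2\pi im/3}$ if $3\nmid d$, and $\psi_d=e^{2\pi in/3}$ otherwise. Put $\Sc_d(\tau)=\Sc(d\tau;\chi_d,\psi_d)$.

\begin{lm}\label{level6}
We have $\Sc_1-2\Sc_2+3\Sc_3-6\Sc_6=\frac{4\pi^4}{27}\Dc$.
\end{lm}

\begin{proof}
We apply Proposition \ref{ode} at $d\tau$, and first treat its last term. Put $e_d=H'_{\psi_d}(d\tau)$. For $d=1,3$, formula \eqref{scale} gives
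\[
H'_{\chi_d\psi_d}(d\tau)=\epsilon e_{2d}-e_d,\qquad H'_{\chi_{2d}\psi_{2d}}(2d\tau)=-\tfrac\epsilon2e_d-e_{2d},
\]
with $\epsilon=-1$ for $d=1$ and $\epsilon=1$ for $d=3$. So the last term is $\epsilon\,w(e_{2d},e_d)$ for $\Sc_d$, and half of this for $\Sc_{2d}$. It cancels in $\Sc_d-2\Sc_{2d}$.

For the other term, put $\Ec_d=d\,\Ec(d\tau)$, and let $d*p$ be whichever of $dp$ and $d/p$ is a divisor of $6$. We have $2\Re\psi_d=3\cdot\mathbf 1_{\ker\psi_d}-1$. So \eqref{single} and \eqref{scale} give
\[
H_{\chi_d\psi_d}(d\tau)=\pm\frac\pi3\Re\ell,\qquad d\,(H''_{\chi_d}-H''_{\psi_d})(d\tau)=\tfrac12(\Ec_{d*2}-\Ec_d)-\tfrac16\Ec_{d*3},
\]
with the sign $+$ for $d=1,6$ and $-$ for $d=2,3$. Hence
\[
-2\,\partial_u(\Sc_1-2\Sc_2+3\Sc_3-6\Sc_6)=\frac\pi{18}\,w(\Re\ell,\ \Ec_1+\Ec_2-\Ec_3-\Ec_6).
\]
By \eqref{single} and \eqref{eis6}, we have $\Ec_1+\Ec_2-\Ec_3-\Ec_6=-\frac{16\pi^3}3\Re M$. Both sides of the lemma vanish on $u=0$, so \eqref{Dfun} concludes the proof.
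\end{proof}

Finally, let $\theta=\sqrt{-2}$, $\Oc=\Z[\theta]$, $\alpha=-\theta$ and $\beta=1+\theta$, so that $v_0^2=2$. We have $\Omega_{d\tau_8}=\delta_d^{-1}\Oc$ with
\[
(\delta_1,\delta_2,\delta_3,\delta_6)=(\theta\beta,\ \beta,\ \theta,\ 1).
\]
The kernels of $\chi_d$ and $\psi_d$ are $\gcd(d,p)\,\Omega_{(d*p)\tau_8}$ for $p=2$ and $p=3$ respectively. So Proposition \ref{CM} applies to $\Sc_1$ and $\Sc_2$ with the pair $(\alpha,\beta)$, and to $\Sc_3$ and $\Sc_6$ with the pair $(\bar\alpha,\bar\beta)$. Since $d|\delta_d|^2=6$ for all $d$, the terms in $R$ cancel in $\Sc_1-2\Sc_2$ and in $3\Sc_3-6\Sc_6$.

For the pair $(\alpha,\beta)$ the table gives
\[
(d_j)=\Bigl(-6-5\theta,\ \frac{-1-8\theta}{18},\ \frac{4-7\theta}3,\ \frac{-3-9\theta}2\Bigr),\qquad\Delta=\frac{-104+41\theta}{18},\qquad C=\frac{-22-5\theta}{36}.
\]
The conjugate pair gives $\bar C$. As $\beta^2C=(42-39\theta)/36$, we obtain
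\[
(\Sc_1-2\Sc_2+3\Sc_3-6\Sc_6)(\tau_8)=2\Lc\,\Im(-4\beta^2C-12\bar C)=\frac{16\sqrt2}3\Lc .
\]
By \eqref{D8} and Lemma \ref{level6},
\[
\m(Q)=\frac{18}{\pi^5}\cdot\frac{16\sqrt2}3\Lc=\frac{192\sqrt2}{\pi^5}L(f_8,4)=0.7692\ldots
\]
By \eqref{FE}, this is \eqref{id8}. The proof of Theorem \ref{main} is complete.\qed

\begin{rmk}
Identity \eqref{id8} seems to have a companion at the next negative integer:
\[
\m\bigl((x+1)^2(x'+1)+(y+1)(z+1)(y'+1)t\bigr)\stackrel?=\tfrac83L'(f_8,-2)-16\zeta'(-2).
\]
Both sides are approximately $0.93473$. This agreement to five digits is our only evidence, and we have no proof.
\end{rmk}

\begin{thebibliography}{DGV15}
\bibitem[BB87]{BB87} J. M. Borwein and P. B. Borwein, \emph{Pi and the AGM}, Wiley, 1987.
\bibitem[Ber08]{Ber08} M. J. Bertin, \emph{Mesure de Mahler d'hypersurfaces $K3$}, J. Number Theory 128 (2008); arXiv:math/0501153.
\bibitem[Beu87]{Beu87} F. Beukers, \emph{Irrationality proofs using modular forms}, Ast\'erisque 147--148 (1987).
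\bibitem[BL13]{BL13} M. J. Bertin and O. Lecacheux, \emph{Elliptic fibrations on the modular surface associated to $\Gamma_1(8)$}, Fields Inst. Commun. 67 (2013).
\bibitem[Bol24]{Bol24} V. Bolbachan, \emph{On Goncharov's conjecture in next to Milnor degree}, arXiv:2404.06271.
\bibitem[Bor74]{Bor74} A. Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).
\bibitem[Bru23]{Bru23} F. Brunault, \emph{On the Mahler measure of $(1+x)(1+y)+z$}, arXiv:2305.02992.
\bibitem[Bur97]{Bur97} J. I. Burgos, \emph{Arithmetic Chow rings and Deligne--Beilinson cohomology}, J. Algebraic Geom. 6 (1997).
\bibitem[BZ20]{BZ20} F. Brunault and W. Zudilin, \emph{Many variations of Mahler measures}, Cambridge University Press, 2020.
\bibitem[Den95]{Den95} C. Deninger, \emph{Higher order operations in Deligne cohomology}, Invent. Math. 120 (1995).
\bibitem[Den97]{Den97} C. Deninger, \emph{Deligne periods of mixed motives, $K$-theory and the entropy of certain $\Z^n$-actions}, J. Amer. Math. Soc. 10 (1997).
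\bibitem[DGV15]{DGV15} E. D'Hoker, M. B. Green and P. Vanhove, \emph{On the modular structure of the genus-one Type II superstring low energy expansion}, J. High Energy Phys. (2015).
\bibitem[dJ00]{dJ00} R. de Jeu, \emph{Towards regulator formulae for the $K$-theory of curves over number fields}, Compositio Math. 124 (2000).
\bibitem[Gon96]{Gon96} A. B. Goncharov, \emph{Deninger's conjecture on $L$-functions of elliptic curves at $s=3$}, J. Math. Sci. 81 (1996).
\bibitem[Gon02]{Gon02} A. B. Goncharov, \emph{Explicit regulator maps on polylogarithmic motivic complexes}, arXiv:math/0003086.
\bibitem[Gon08]{Gon08} A. B. Goncharov, \emph{Euler complexes and geometry of modular varieties}, Geom. Funct. Anal. 17 (2008).
\bibitem[HS15]{HS15} A. Holmstrom and J. Scholbach, \emph{Arakelov motivic cohomology I}, J. Algebraic Geom. 24 (2015).
\bibitem[Lal15]{Lal15} M. Lal\'in, \emph{Mahler measure and elliptic curve $L$-functions at $s=3$}, J. Reine Angew. Math. 709 (2015).
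\bibitem[MV99]{MV99} F. Morel and V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).
\bibitem[PS89]{PS89} C. Peters and J. Stienstra, \emph{A pencil of $K3$-surfaces related to Ap\'ery's recurrence for $\zeta(3)$ and Fermi surfaces for potential zero}, Lecture Notes in Math. 1399, Springer, 1989.
\bibitem[Tri24]{Tri24} T. H. Trieu, \emph{The Mahler measure of exact polynomials and special $L$-values of $K3$ surfaces}, arXiv:2412.00893.
\bibitem[Tri26]{Tri26} T. H. Trieu, \emph{The Mahler measure of exact polynomials in three variables}, Algebra Number Theory 20 (2026), no.~3.
\bibitem[Zhe26]{Zhe26} H. Zheng, \emph{Mahler measures at interior CM points: proofs of two conjectures of Samart}, arXiv:2608.02255.
\bibitem[Zho26]{Zho26} Y. Zhou, \emph{Mahler measures and vacuum determinants}, arXiv:2612.25106.
\end{thebibliography}

\end{document}
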